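\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\MMS}{\operatorname{MMS}}

\title{Strategy-Proof Fair Division with Public Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible objects among $n$ agents with additive valuations, without money or lotteries. The designer knows how each agent ranks individual objects, but values are private. This is the \emph{public rankings} model of Amanatidis, Birmpas, and Markakis (2016). The best known strategy-proof mechanisms for it guarantee a fraction of order $1/\log n$ of the maximin share, and no mechanism that ignores private values can do better.

We show that a constant fraction is attainable. Our mechanism is deterministic and strategy-proof, allocates every object, and runs in polynomial time. It gives every agent at least $1/9$ of her truncated proportional share, and hence of her maximin share. It works by \emph{gradual revelation}: agents take turns choosing between two bundles, and the bundles are built from the rankings so that no sequence of choices deprives a later agent of her guarantee.

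The mechanism asks $n-1$ binary questions, and any constant guarantee requires consulting a constant fraction of the agents. When all agents share a ranking, we obtain the factor $n/(2n-1)$, which is optimal for the truncated proportional share. A constant guarantee is also attainable for arbitrary entitlements.
\end{abstract}

\section{Introduction}

In many allocation problems, the order in which an agent ranks objects is easier to verify than the intensity of her preferences. A hospital that assigns paid extra shifts may know which shifts suit each physician best. It is less likely to know whether she would give up her favorite shift for five ordinary ones. Fairness depends on such comparisons, and a physician who is asked to put numbers on them may have good reason to misreport.

\citet{ABM16} formalized this situation as the \emph{public rankings} model. They asked what fraction of the maximin share of \citet{Budish11} a deterministic strategy-proof mechanism can guarantee. A mechanism that uses only the rankings is automatically strategy-proof, but they showed that its guarantee is at most $1/H_n$, where $H_n=1+\frac12+\dots+\frac1n$. Later work essentially attained this bound. To our knowledge, it has remained open whether a mechanism can use private values, without becoming manipulable, to secure a fraction that does not vanish with $n$. We show that it can.

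Our starting point is the analysis of balanced exchange by \citet{MW25}, from which we take two ideas. First, a welfare guarantee holds for \emph{all} preferences consistent with a ranking of objects if it can be expressed by counting objects in the upper contour sets of that ranking. One can then run a serial dictatorship subject to these counts. Second, their gradual revelation mechanisms postpone using a piece of private information until it can no longer affect the opportunities of the agent who supplies it.

Fair division poses a difficulty that exchange does not. The $1/H_n$ bound says that no single allocation has good enough counts for everyone. We therefore impose the counts on the objects that are \emph{still available}. At her turn, an agent chooses between one highly ranked object and a thin sample of the remaining objects. If many agents take single objects, few remain to share the rest. If many take samples, highly ranked objects remain available. The main task is to fix each sample before later choices are known, in a way that does not strip any later agent of the objects she ranks highly.

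Our main result, Theorem~\ref{thm:main}, does this and yields the guarantee $1/9$ for all numbers of agents and objects. Thus the best strategy-proof guarantee in the public rankings model is of constant order. We do not determine the best constant, except that Theorem~\ref{thm:common} does so for the truncated proportional share when agents share a ranking. Theorem~\ref{thm:weighted} extends the constant guarantee to unequal entitlements.

\paragraph{Relation to the literature.}
The guarantees that \citet{ABM16} obtain with public rankings decay polynomially in $n$. \citet{HS21} attain $1/(2H_n)$ from rankings alone, and fixing any outcome of the ordinal lottery of \citet{BFM26} gives $1/(H_{n-1}+2)$. These are the best previous bounds that we know for this model. \citet{CEEV24} study strategy-proof mechanisms that are supplied with possibly incorrect predictions of preferences.

With private rankings, deterministic guarantees vanish as the number of objects grows when two agents must divide all objects \citep{ABCM17}, and when the mechanism is neutral and non-bossy \citep{BM24}. Lotteries help. \citet{MTW26} confirm a conjecture of \citet{BFM26} with a mechanism that is truthful in expectation and guarantees $1/6$ in every outcome, and \citet{BF26} study the limits of such mechanisms. The result of \citet{MTW26} and ours are incomparable. They do not need public rankings, and we do not need randomization or risk neutrality. Fixing an outcome of their lottery need not preserve incentives, since the lottery depends on reported values.

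Several of our tools are borrowed. The truncated proportional share and the factor $n/(2n-1)$ for it, without incentives, are due to \citet{BEF22}. Serving an agent with either one large object or many small ones is standard \citep{AMNS17}. So is selecting one object from each block of a ranking \citep{ST93,BCKM13}. We make this selection by the method of pessimistic estimators \citep{Rag88}.

\paragraph{Organization.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:beyond} explains why agents must be consulted and treats a common ranking. Section~\ref{sec:main} proves the main result and states the extension to unequal entitlements, whose proof is in the appendix.

\section{Model}\label{sec:model}

There are agents $I=\{1,\dots,n\}$, with $n\ge2$, and a set $O$ of $m$ objects. An \emph{allocation} $\mu$ partitions $O$ into possibly empty bundles $\mu(1),\dots,\mu(n)$. Agent $i$ has a private valuation $v_i:O\to\mathbb R_{\ge0}$, and values a bundle $X$ at $v_i(X)=\sum_{o\in X}v_i(o)$.

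The designer knows a strict ranking $\succ_i$ of $O$ for each agent. The valuation is \emph{consistent} with it: $o\succ_i p$ implies $v_i(o)\ge v_i(p)$. Any ties in a public ranking can be broken arbitrarily. Given the rankings, a \emph{mechanism} $\varphi$ maps reported valuations to allocations. It is \emph{strategy-proof} if
\[
v_i(\varphi_i(v))\ge v_i(\varphi_i(v_i',v_{-i}))\qquad\text{for all $v$, $i$, and $v_i'$.}
\]

\subsection{Shares}

The \emph{maximin share} $\MMS_i$ is the maximum of $\min_j v_i(\mu(j))$ over all allocations $\mu$. The \emph{truncated proportional share} is
\[
\tau_i=\max\Big\{\tau\ge0:\ \sum_{o\in O}\min\{v_i(o),\tau\}\ge n\tau\Big\}.
\]
We have $\tau_i\ge\MMS_i$, because each bundle of a maximin partition is still worth at least $\MMS_i$ after values are truncated at $\MMS_i$. Since each object contributes at most $\tau_i$ to the sum that defines $\tau_i$,
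\begin{equation}\label{eq:remove}
v_i(O\setminus S)\ge(n-|S|)\,\tau_i\qquad\text{for every }S\subseteq O.
\end{equation}

\subsection{Offer mechanisms}

In an \emph{offer mechanism}, agents $1,\dots,n-1$ move in turn. Each is offered two bundles of unassigned objects, which depend only on the rankings and on earlier choices. She leaves with the one she reports to be more valuable, or with the first in case of a tie. Agent $n$ receives all remaining objects.

\begin{proposition}\label{prop:sp}
Every offer mechanism is strategy-proof. Moreover, no coalition has a misreport that makes all of its members strictly better off.
\end{proposition}

\begin{proof}
The earliest member of a coalition faces the same offers whatever the coalition reports. Reporting truthfully gives her the better one. If she is agent $n$, her bundle is unchanged.
\end{proof}

This argument does not use consistency. Errors in the designer's rankings therefore create no incentive to misreport.

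\section{Going Beyond Rankings}\label{sec:beyond}

An offer mechanism consults almost every agent. Our first result says that a constant guarantee requires this, up to a constant factor. It extends the bound of \citet{ABM16}, which is the case $q=0$. We set $H_0=0$.

\begin{proposition}\label{prop:consult}
Suppose that a deterministic procedure knows the rankings, adaptively puts arbitrary questions to at most $q<n$ agents, and gives each agent at least $\alpha\MMS_i$ for every number of objects. Then $\alpha\le1/(H_n-H_q)$.
\end{proposition}

\begin{proof}
Assume $\alpha>0$. Let $m>n$, let all agents have the ranking $o_1\succ\dots\succ o_m$, and run the procedure on any consistent profile. Let $\mu$ be the outcome and $U$ the set of agents who were not questioned. For $i\in U$, the bundle $\mu(i)$ must meet the guarantee for every consistent valuation.

The valuation that is one on $o_1,\dots,o_n$ and zero elsewhere shows that the best object in $\mu(i)$ has a position $p_i\le n$. Now give value $m$ to the first $p_i-1$ objects and value one to the others. The bundle $\mu(i)$ is then worth $|\mu(i)|$, while
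\[
\MMS_i\ge\Big\lfloor\frac{m-p_i+1}{n-p_i+1}\Big\rfloor\ge\frac{m-n}{n-p_i+1}.
\]
The positions $p_i$ are distinct and $|U|\ge n-q$. Summing over $U$ gives $m\ge\alpha(m-n)(H_n-H_q)$. Let $m$ tend to infinity.
\end{proof}

Proposition~\ref{prop:consult} uses only profiles with a common ranking. On these profiles, one binary question per agent removes the logarithmic loss entirely.

\begin{theorem}\label{thm:common}
If all agents have the same ranking, there is an offer mechanism that gives each agent at least $\frac{n}{2n-1}\tau_i$. No larger factor is attainable, even without strategy-proofness.
\end{theorem}

\begin{proof}
Suppose that $d$ agents remain, including the one who is about to move, and that the remaining objects are $g_1\succ g_2\succ\cdots$. Offer $\{g_1\}$ and $T=\{g_d,g_{2d},g_{3d},\dots\}$. Both offers are empty if no object remains.

We claim that each remaining agent $j$ values the remaining objects at no less than $d\tau_j$, even after her values are truncated at $\tau_j$. This holds initially. Removing $g_1$ reduces the truncated total by at most $\tau_j$. Removing $T$ reduces it by at most a fraction $1/d$, because each member of $T$ is the worst of a separate block of $d$ objects. Either way, at least $(d-1)\tau_j$ is left, which proves the claim.

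In particular, the last agent receives at least $\tau_n$. Any other agent $i$ finds at her turn that
\[
d\tau_i\le\sum_t v_i(g_t)\le(d-1)v_i(g_1)+d\,v_i(T).
\]
Her better offer is thus worth at least $\frac{d}{2d-1}\tau_i\ge\frac{n}{2n-1}\tau_i$.

For optimality, take $2n-1$ objects that everyone values at one. Then $\tau_i=(2n-1)/n$, and some agent receives at most one object.
\end{proof}

The same offers fail when rankings differ.

\begin{example}\label{ex}
There are two agents and four objects. Agent 1 has the ranking $o_1\succ_1o_2\succ_1o_3\succ_1o_4$ and values every object at one. Agent 2 values $o_2$ and $o_4$ at one and the others at zero. Agent 1 chooses $\{o_2,o_4\}$ over $\{o_1\}$. Agent 2 is left with nothing of value, although her maximin share is one. \hfill$\circ$
\end{example}

The usual remedy is to allocate positions in a picking sequence instead of objects \citep{BL16}. But the objects obtained from a given set of positions then depend on the choices of later agents, so Proposition~\ref{prop:sp} no longer applies. We have to commit to actual objects.

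\section{Gradual Revelation with Arbitrary Rankings}\label{sec:main}

Given a set $X\subseteq O$, an agent $i$, and a positive integer $B$, list $X$ from best to worst under $\succ_i$. Cut the list into consecutive blocks of $B$ objects, where the last block may be incomplete. A \emph{$B$-sample of $X$ for $i$} contains exactly one object from each complete block and at most one from the incomplete block. Every sample will be good enough for $i$. We use the freedom within blocks to protect the other agents.

\subsection{Equal Entitlements}

Assume $m\ge n$, since otherwise all shares are zero. First, set aside a \emph{reserve} $Z=\{z_1,\dots,z_n\}$, where $z_i$ is the best object for $i$ outside $\{z_1,\dots,z_{i-1}\}$. Call $R=O\setminus Z$ the \emph{pool}. Single objects will come from the reserve and samples from the pool.

At the turn of agent $i$, let $S_i\subseteq Z$ be the reserve objects already taken, and let $R_i\subseteq R$ be the pool objects still available. Define
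\[
d_i=n-i+1,\qquad N_i=n-|S_i|,\qquad B_i=N_i+d_i.
\]
Thus $d_i$ agents remain, and $N_i-d_i$ earlier agents have taken samples. We also keep a number $\rho_i$, which is the fraction of the pool that would remain if samples were perfectly even.

Let $P_j(t)$ be the $t$ best objects of $R$ under $\succ_j$. Put $\lambda_j=4$ for $j<n$ and $\lambda_n=8$. A \emph{test} is a triple $(j,N,k)$, consisting of an agent and two positive integers, such that $d_j<N\le n$ and $\lambda_jkN\le|R|$. For $X\subseteq R$ and $\rho\in[\frac12,1]$, let
\[
\Phi(X,\rho)=\frac23\sum_{\text{tests }(j,N,k)}3^{kN}\Big(1-\frac1{3\rho}\Big)^{|X\cap P_j(\lambda_jkN)|}.
\]
This number is large when $X$ contains too few objects from a tested upper contour set. It does not depend on private values. The mechanism proceeds as follows.

\begin{description}
\item[Step 0:] Set $S_1=\emptyset$, $R_1=R$, and $\rho_1=1$.

\item[Step $i\in\{1,\dots,n-1\}$:] Let $g_i$ be the best object for $i$ in $Z\setminus S_i$. Using a fixed rule, select a $B_i$-sample $T_i$ of $R_i$ for $i$ such that
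\begin{equation}\label{eq:select}
\Phi\big(R_i\setminus T_i,\ \rho_i(1-1/B_i)\big)\le\Phi(R_i,\rho_i).
\end{equation}
Offer $\{g_i\}$ and $T_i$.
\begin{itemize}
\item If $i$ takes $\{g_i\}$, set $(S_{i+1},R_{i+1},\rho_{i+1})=(S_i\cup\{g_i\},\,R_i,\,\rho_i)$.
\item If $i$ takes $T_i$, set $(S_{i+1},R_{i+1},\rho_{i+1})=(S_i,\,R_i\setminus T_i,\,\rho_i(1-1/B_i))$.
\end{itemize}

\item[Step $n$:] Give $(Z\setminus S_n)\cup R_n$ to agent $n$.
\end{description}

\begin{theorem}\label{thm:main}
For every profile of rankings, this mechanism is well defined and strategy-proof, and it can be implemented in polynomial time. Whatever the other agents report, a truthful agent $i$ receives a bundle worth at least $\tau_i/9\ge\MMS_i/9$.
\end{theorem}

The guarantee for an agent requires only that her own ranking be correct. It survives both errors in the other rankings and mistakes by the other agents.

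\paragraph{Proof roadmap for Theorem~\ref{thm:main}.}
Lemma~\ref{lem:state} records two invariants of the mechanism. Lemma~\ref{lem:sample} supplies a sample that satisfies \eqref{eq:select}. Lemma~\ref{lem:initial} shows that $\Phi$ starts below one, so it stays below one. Lemma~\ref{lem:counts} turns this into counts of available objects, and the counts imply the guarantee for every consistent valuation.

\begin{lemma}\label{lem:state}
For any selection of samples and any choices of the agents, the following hold for each $i\in I$.
\begin{enumerate}
\item The best object for $i$ in $O\setminus S_i$ belongs to $Z$.
\item $\frac12<\frac{B_i}{2N_i}\le\rho_i\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose inductively that $S_i\subseteq\{z_1,\dots,z_{i-1}\}$. Then $z_i\notin S_i$, and every object that $i$ ranks above $z_i$ is among $z_1,\dots,z_{i-1}$. Her best object outside $S_i$ is therefore among $z_1,\dots,z_i$. This proves the first part and continues the induction.

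For the second part, note that
\[
\frac{B_i}{2N_i}=\frac12+\frac{d_i}{2N_i}>\frac12,
\]
and that this ratio equals $\rho_1=1$ at the start. If $i<n$ takes a sample, $N_i$ is unchanged and $B_i$ falls by one. The ratio and $\rho_i$ are then both multiplied by $1-1/B_i$. If she takes a single object, $\rho_i$ is unchanged while $d_i$ and $N_i$ both fall by one. Since $2\le d_i\le N_i$, the ratio does not increase.
\end{proof}

\begin{lemma}\label{lem:sample}
Fix a set $X\subseteq O$, an agent $i$, a positive integer $B$, and a number $K\ge1$. Given finitely many sets $Q_\ell\subseteq X$ with weights $w_\ell\ge0$, there is a $B$-sample $T$ of $X$ for $i$ such that
\[
\sum_\ell w_\ell K^{|Q_\ell\cap T|}\le\sum_\ell w_\ell\Big(1+\frac{K-1}{B}\Big)^{|Q_\ell|}.
\]
For rational data, such a sample can be found deterministically in polynomial time.
\end{lemma}

\begin{proof}
Independently for each block, select at most one object, giving each of its members probability $1/B$. Every outcome is a $B$-sample. A block with $c$ members of $Q_\ell$ contributes to $K^{|Q_\ell\cap T|}$ a factor whose expectation is
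\[
1+\frac{c(K-1)}B\le\Big(1+\frac{K-1}B\Big)^c.
\]
By independence, the desired inequality holds in expectation.

Now fix the selections one block at a time, always choosing a possible outcome that minimizes the conditional expectation of the left-hand side. That expectation never increases. It is a sum of explicit products over blocks, so it can be evaluated in polynomial time.
\end{proof}

\begin{lemma}\label{lem:initial}
$\Phi(R,1)<1$.
\end{lemma}

\begin{proof}
Set aside the leading factor $2/3$. A test with $j<n$ contributes $q^{kN}$, where $q=3(2/3)^4=16/27$. For given $N\ge3$, there are at most $N-2$ agents with $2\le d_j<N$, and for smaller $N$ there are none. These tests therefore contribute at most
\[
\sum_{k\ge1}\sum_{N\ge3}(N-2)q^{kN}
=\sum_{k\ge1}\frac{q^{3k}}{(1-q^k)^2}
\le\frac{q^3}{(1-q)^2}+\frac{q^6}{(1-q^3)(1-q^2)^2}.
\]
The first fraction equals $4096/3267<1.26$. As $q<3/5$, the second is less than $0.15$.

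A test with $j=n$ has $N\ge2$ and contributes $r^{kN}$, where $r=3(2/3)^8<1/8$. These tests contribute at most
\[
\sum_{N\ge2}\frac{r^N}{1-r^N}\le\frac{r^2}{(1-r)(1-r^2)}<\frac8{441}<0.02.
\]
Hence $\Phi(R,1)<\frac23(1.26+0.15+0.02)<1$.
\end{proof}

\begin{lemma}\label{lem:counts}
Suppose that $\Phi(R_i,\rho_i)<1$. Then, for every positive integer $k$ with $\lambda_ikN_i\le|R|$,
\[
|R_i\cap P_i(\lambda_ikN_i)|\ge kB_i.
\]
\end{lemma}

\begin{proof}
If $N_i=d_i$, no sample has been taken. Then $R_i=R$, and the count is $\lambda_ikN_i\ge2kN_i=kB_i$.

Otherwise, $(i,N_i,k)$ is a test. Put $x=1-1/(3\rho_i)$. By Lemma~\ref{lem:state}, we have $0<x\le2/3$, $2\rho_i\ge1$, and $B_i\le2\rho_iN_i$. Bernoulli's inequality gives $x^{2\rho_i}\ge1-\frac23=\frac13$. If the count were at most $kB_i-1$, this test alone would contribute at least
\[
\frac23\,3^{kN_i}x^{kB_i-1}\ge3^{kN_i}x^{kB_i}\ge3^{kN_i}\big(x^{2\rho_i}\big)^{kN_i}\ge1
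\]
to $\Phi(R_i,\rho_i)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that \eqref{eq:select} can be met at each step $i<n$. Let $\rho'=\rho_i(1-1/B_i)$. This is the value that $\rho_{i+1}$ takes if $i$ chooses a sample, so $\rho'>1/2$ by Lemma~\ref{lem:state}. Put $y=1/(3\rho')$ and $K=1/(1-y)$.

Apply Lemma~\ref{lem:sample} with $X=R_i$ and $B=B_i$. For each test $(j,N,k)$, use the set $Q=R_i\cap P_j(\lambda_jkN)$ with weight $\frac23\,3^{kN}(1-y)^{|Q|}$. The left-hand side in the lemma is $\Phi(R_i\setminus T,\rho')$. The right-hand side is $\Phi(R_i,\rho_i)$, because
\[
(1-y)\Big(1+\frac{K-1}{B_i}\Big)=1-y\Big(1-\frac1{B_i}\Big)=1-\frac1{3\rho_i}.
\]
So the mechanism is well defined. There are at most $n^2m$ tests, and all numbers are rationals of polynomial length, so it runs in polynomial time. Its offers depend only on the rankings and earlier choices, so Proposition~\ref{prop:sp} gives strategy-proofness.

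Taking a single object leaves $\Phi$ unchanged, and taking a sample does not increase it. By Lemma~\ref{lem:initial}, $\Phi(R_i,\rho_i)<1$ for every $i$, whatever choices are made. Lemma~\ref{lem:counts} therefore applies at every step.

Fix an agent $i$ and write $N=N_i$ and $L=\lambda_iN$. Let $a$ be her value for her best object in $Z\setminus S_i$. By Lemma~\ref{lem:state}, no object outside $S_i$ is worth more than $a$ to her. Let $u_1\ge u_2\ge\cdots$ be her values for the objects of the original pool $R$, with $u_t=0$ for $t>|R|$, and put $U=\sum_{k\ge1}u_{kL}$.

The first $L-1$ pool objects are worth at most $a$ each. Those in positions $kL,\dots,(k+1)L-1$ are worth at most $u_{kL}$ each. Since $|Z\setminus S_i|=N$, inequality \eqref{eq:remove} gives
\[
N\tau_i\le v_i(Z\setminus S_i)+v_i(R)\le Na+La+LU.
\]
Dividing by $N$, we obtain
\begin{equation}\label{eq:share}
\tau_i\le(1+\lambda_i)a+\lambda_iU.
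\end{equation}

Suppose that $i<n$. By Lemma~\ref{lem:counts}, whenever $kL\le|R|$, the first $k$ blocks of $R_i$ are complete and lie in $P_i(kL)$. The member of $T_i$ from block $k$ is thus worth at least $u_{kL}$, and so $v_i(T_i)\ge U$. By \eqref{eq:share},
\[
\tau_i\le5a+4v_i(T_i)\le9\max\{a,v_i(T_i)\}.
\]

Finally, suppose that $i=n$. By Lemma~\ref{lem:counts}, whenever $kL\le|R|$, the $k$th best object of $R_n$ exists and is worth at least $u_{kL}$. Her bundle is therefore worth at least $a+U$, and \eqref{eq:share} gives $\tau_n\le9a+8U\le9(a+U)$.
\end{proof}

\subsection{Unequal Entitlements}

Now let agent $i$ have a public entitlement $b_i>0$, where $\sum_ib_i=1$. Label the agents so that $b_1\ge\dots\ge b_n$. The truncated proportional share becomes
\[
\tau_i=\max\Big\{\tau\ge0:\ b_i\sum_{o\in O}\min\{v_i(o),\tau\}\ge\tau\Big\}.
\]

\begin{theorem}\label{thm:weighted}
There is an absolute constant $c>0$ such that, for all entitlements and rankings, some offer mechanism gives each truthful agent $i$ at least $c\,\tau_i$, whatever the other agents report.
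\end{theorem}

\paragraph{Proof sketch.}
A reserve is no longer suitable, because objects set aside for many small agents could carry almost all of a large agent's value. We instead draw both offers from all remaining objects and make the samples much thinner. Lemma~\ref{lem:sample} then protects highly ranked single objects as well as large upper contour sets. The complete proof, in which we do not optimize $c$, is in Appendix~\ref{app}.

\appendix

\section{Proof of Theorem~\ref{thm:weighted}}\label{app}

Let $K=2^{14}$. We prove the theorem with $c=1/(24K)$.

\paragraph{The offers.}
At the turn of agent $i$, let $O_i$ be the set of remaining objects. Let $s_i$ be the number of earlier agents who took their first offer, and let $W_i$ be one minus the sum of their entitlements. Note that $W_i\ge b_i$. The first offer to $i<n$ is her best object in $O_i$, or the empty bundle if there is none. The second is a $B_i$-sample of $O_i$ for $i$, selected as described below, where now
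\[
B_i=\lceil KW_i/b_i\rceil.
\]
Put $N_i=1/b_i-s_i$ and $\nu_i=1/b_i-(i-1)$. Because entitlements are non-increasing, $b_i\le1/i$ and $s_ib_i\le1-W_i$. Hence
\begin{equation}\label{eq:N}
N_i\ge\nu_i\ge1,\qquad N_i\ge W_i/b_i,\qquad B_i\le2KN_i.
\end{equation}

\paragraph{The weights.}
For each positive integer $x$, at most $3x$ agents have $\nu_j\le x$. To see this, suppose that $x\le j<j'$ and $\nu_j,\nu_{j'}\le x$. Then
\[
1\ge jb_j+(j'-j)b_{j'}\ge\frac{j}{j+x-1}+\frac{j'-j}{j'+x-1}.
\]
Rearranging gives $(j'-j)j\le(x-1)(j+x-1)$, so $j'-j\le2(x-1)$. Thus at most $2x-1$ such agents have an index of at least $x$, and at most $x-1$ have a smaller index.

For $j\in I$ and $t\in\{1,\dots,m\}$, let $w_{jt}=16^{-\nu_j-|t-1/b_j|}$. Grouping agents by the integer $x\ge2$ with $x-1\le\nu_j<x$, we obtain
\[
\sum_{j,t}w_{jt}\le\frac{2}{1-1/16}\sum_{x\ge2}3x\,16^{-(x-1)}=\frac{32}{15}\cdot\frac{31}{75}<1.
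\]

\paragraph{Selecting the samples.}
For each pair $(j,t)$, we maintain a set $Q_{jt}$ and numbers $h_{jt}$ and $G_{jt}$. Initially, $Q_{jt}$ consists of the $t$ best objects of $O$ under $\succ_j$, while $h_{jt}=0$ and $G_{jt}=1$. They are updated as follows.
\begin{itemize}
\item If agent $i$ takes her first offer, delete one object from each non-empty $Q_{jt}$. This is the object she took if it belongs to $Q_{jt}$, and the $\succ_j$-best member of $Q_{jt}$ otherwise.
\item If she takes her sample $T_i$, add $|Q_{jt}\cap T_i|$ to $h_{jt}$ and multiply $G_{jt}$ by $(1+(K-1)/B_i)^{|Q_{jt}|}$. Then delete the members of $T_i$ from $Q_{jt}$.
\end{itemize}
At the turn of any agent $i$, we have
\begin{equation}\label{eq:Q}
Q_{jt}\subseteq O_i\qquad\text{and}\qquad t-s_i-h_{jt}\le|Q_{jt}|\le\max\{t-s_i,0\}.
\end{equation}

Select $T_i$ by applying Lemma~\ref{lem:sample} to the sets $Q_{jt}$ with weights $w_{jt}K^{h_{jt}}/G_{jt}$. This uses only rankings, entitlements, and earlier choices, so we have defined an offer mechanism. The sum of these weights starts below one and does not increase under either choice. Therefore, at all times,
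\begin{equation}\label{eq:h}
K^{h_{jt}}<G_{jt}/w_{jt}.
\end{equation}

\paragraph{Counting available objects.}
Consider the turn of agent $j$. Fix $t$, and write $u=t-1/b_j$ and $N=N_j$. Let $J$ be the set of earlier agents who took samples.

For $i\in J$, we have $(s_j-s_i)b_j\le W_i-W_j\le W_i$. By \eqref{eq:Q}, the size of $Q_{jt}$ at the turn of $i$ was at most
\[
|u|+N+(s_j-s_i)\le|u|+N+W_i/b_j.
\]
Moreover, $\sum_{i\in J}b_i\le W_j$, and $W_j\le W_i$ for each $i\in J$. Since $K/B_i\le b_i/W_i$, it follows that
\[
\ln G_{jt}\le\sum_{i\in J}\frac{b_i}{W_i}\Big(|u|+N+\frac{W_i}{b_j}\Big)\le|u|+N+\frac{W_j}{b_j}\le2(|u|+N),
\]
where the last step uses \eqref{eq:N}. Together with \eqref{eq:h} and $\nu_j\le N$, this gives
\[
K^{h_{jt}}<(16e^2)^{|u|+N}\le128^{|u|+N}.
\]
As $K=128^2$, we conclude that $h_{jt}<(|u|+N)/2$.

Let $Y_t$ be the number of $j$'s $t$ best objects that belong to $O_j$. Since $t-s_j=u+N$, it follows from \eqref{eq:Q} that $Y_t\ge u+N-(|u|+N)/2$. This bound equals $(u+N)/2$ if $u\ge0$, and $\frac32(u+N/3)$ if $u<0$. Using also $Y_t\ge0$, we obtain in all cases
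\[
Y_t\ge\frac12\Big(u+\frac N3\Big)=\frac{t-t_0}2,\qquad\text{where }t_0=\frac1{b_j}-\frac N3\ge0.
\]

\paragraph{The guarantee.}
Let $y_1\ge\dots\ge y_m$ be the values of agent $j$ truncated at $\tau_j$, and let $y_{m+1}=0$. Then $y_1\le\tau_j$ and $\sum_ty_t\ge\tau_j/b_j$. Summation by parts gives
\[
v_j(O_j)\ge\sum_{t=1}^m(y_t-y_{t+1})Y_t\ge\frac12\Big(\sum_{t=1}^my_t-t_0y_1\Big)\ge\frac{N\tau_j}6.
\]
If $j=n$, she receives all of $O_j$, which is worth at least $\tau_j/6$.

If $j<n$, let $a$ be the value of her first offer. The first block of $O_j$ is worth at most $B_ja$. Each later block is worth at most $B_j$ times the member of $T_j$ from the preceding block. Hence $v_j(O_j)\le B_j(a+v_j(T_j))$. By \eqref{eq:N},
\[
\max\{a,v_j(T_j)\}\ge\frac{N\tau_j}{12B_j}\ge\frac{\tau_j}{24K}.
\]
This completes the proof. \qed

\end{document}
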